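# Sharp rates and Gaussian fluctuations for the spatial Muller's ratchet, for every deme size and in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madeira, Ortgiese and Penington proved a qualitative law of large numbers for the spatial Muller's ratchet on $L^{-1}\mathbb Z$, when the deme size $N$ is comparable to $L$. We prove a law of large numbers with the optimal rate on $L^{-1}\mathbb Z^d$, valid for all $N,L\ge1$. We also prove a functional central limit theorem in every dimension and on every finite time interval, with no relation between $N$ and $L$. The original scaling is critical: there the fluctuations around the limiting PDE acquire an explicit deterministic drift.

## 1. Model and results

### 1.1 The model

Fix $d\ge1$, $\mu\in[0,1]$, an arbitrary sequence $s_k\in[0,1]$, and polynomials $q_\pm\ge0$ on $[0,\infty)$ with $0\le\deg q_+<\deg q_-$. Fix also $A,T\ge1$. The variable parameters are $N,L\ge1$ and $m\in[1/A,A]$.

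We write $\|\cdot\|$ for the $\ell_1$ norm over types or tuples of types, $\langle\cdot,\cdot\rangle$ for the pairing of $\ell_1$ and $\ell_\infty$, and $\bar w=\sum_kw_k$. Products of sequences are coordinatewise.

Particles live on $\Lambda=L^{-1}\mathbb Z^d$ and have types $k\in\mathbb N_0$. Let $\eta_t(x)$ be the vector of particle numbers at $x$, and put $X_t=\eta_t/N$. A particle of type $k$ at $x$:

- jumps to each neighbour $x+e/L$, $e\in\{\pm e_1,\dots,\pm e_d\}$, at rate $mL^2/2$;
- gives birth at rate $s_kq_+(\bar X_t(x))$, the child having type $k+1$ with probability $\mu$ and type $k$ otherwise;
- dies at rate $q_-(\bar X_t(x))$.

Call the generator $\mathcal L$. The initial state is a deterministic configuration $\zeta$ plus independent Poisson variables with means $Ng_k(x)$. Either part may vanish. We assume only that
$$\rho_0:=\zeta/N+g\quad\text{satisfies}\quad\sup_x\|\rho_0(x)\|\le A.$$

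A *ratchet process* is a process with this initial law, càdlàg at each site in the discrete topology, such that:

- **(P1)** $\sup_{t\le T',\,x}E\,\bar\eta_t(x)^p<\infty$ for all $p,T'$;
- **(P2)** $\Phi(\eta_t)-\int_0^t\mathcal L\Phi(\eta_s)\,ds$ is a martingale for every bounded $\Phi$ depending on finitely many sites.

The process studied in [1] is a ratchet process, by [2, Theorems 2.2 and 2.3]. Lemma 7 gives existence in our generality. All results hold for every ratchet process.

Put $(Sw)_k=(1-\mu)s_kw_k+\mathbf 1_{k\ge1}\mu s_{k-1}w_{k-1}$ and
$$F(w)=q_+(\bar w)Sw-q_-(\bar w)w,\qquad G(w)=q_+(\bar w)Sw+q_-(\bar w)w.$$

### 1.2 Previous results

The model is due to Foutel-Rodier and Etheridge [3]. To my knowledge, the best limit theorem for it is that of Madeira, Ortgiese and Penington [1, Theorem 2.1]. They take $d=1$, $L\asymp N$, $m\to m_*$ and $s_k\downarrow0$. The initial configuration is obtained by rounding a bounded, almost everywhere continuous profile $f$ with uniformly small tails in $k$. They prove that $X$ converges to the solution of $\partial_tu=\frac{m_*}2\Delta u+F(u)$, vaguely for each type and in the Skorokhod topology. No rate or fluctuation result is given. A remark there indicates extensions to higher dimensions and to some non-polynomial rates. We treat polynomial rates only.

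For one type of particle, hydrodynamic limits with Poisson-averaged rates and fluctuation theorems are classical [4, 5, 6, 7]. For linear birth and quadratic annihilation on a cube, Kotelenez [8] proved a central limit theorem for $d\le3$ on a restricted time interval. Recent entropy methods for non-equilibrium fluctuations [9, 10] concern exclusion processes on a torus, also for $d\le3$. None of these results covers infinitely many types.

### 1.3 New results

Define the Poisson-averaged rates
$$q^N_\pm(U)=E\,q_\pm\Big(\frac{1+\mathrm{Poi}(NU)}N\Big),\qquad q_\pm^\infty=q_\pm.$$
If $q_\pm((1+j)/N)=\sum_ra^\pm_rN^{-r}(j)_r$, where $(j)_r$ is the falling factorial, then $q^N_\pm(U)=\sum_ra_r^\pm U^r$. The coefficients are polynomials in $1/N$, and
$$q^N_\pm=q_\pm+N^{-1}\hat q_\pm+O(N^{-2}),\qquad \hat q_\pm(U)=q'_\pm(U)+\tfrac12Uq_\pm''(U).\tag{1}$$
Define $F^N,G^N$ by replacing $q_\pm$ with $q^N_\pm$ in $F,G$, and define $\hat F$ likewise from $\hat q_\pm$. Let $\Delta_Lw(x)=L^2\sum_e(w(x+e/L)-w(x))$, and let $\rho_t$ solve
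$$\partial_t\rho=\tfrac m2\Delta_L\rho+F^N(\rho)\tag{2}$$
with initial value $\rho_0$.

Let $p_t$ be the return probability of a single random walker, and set
$$\varepsilon=\frac1N\int_0^1p_t\,dt\ \asymp\ \begin{cases}(NL)^{-1},&d=1,\\ (NL^2)^{-1}\log(1+L),&d=2,\\ (NL^2)^{-1},&d\ge3.\end{cases}$$
Our test functions are $\mathcal T=C_c^\infty(\mathbb R^d;\ell_\infty)$, so they may involve all types at once. Write $\langle w,\phi\rangle_L=L^{-d}\sum_x\langle w(x),\phi(x)\rangle$. Constants depend only on $d,q_\pm,A,T$ and on displayed subscripts.

**Theorem 1 (quantitative law of large numbers).** For all $N,L\ge1$, $\phi\in\mathcal T$ and $a\in\ell_\infty$,
$$\sup_{t\le T,\,x}\|EX_t(x)-\rho_t(x)\|\le C\varepsilon,\tag{3}$$
$$E\sup_{t\le T}\langle X_t-EX_t,\phi\rangle_L^2\le\frac{C_\phi}{NL^d},\tag{4}$$
$$\sup_{t\le T,\,x}E\langle X_t(x)-\rho_t(x),a\rangle^2\le\frac{C\|a\|^2_\infty}N.\tag{5}$$

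For uniformly bounded $w^L:\Lambda\to\ell_1$ and bounded measurable $w:\mathbb R^d\to\ell_1$, write $w^L\rightharpoonup w$ if $L^{-d}\sum_x\varphi(x)w^L(x)\to\int\varphi w$ in $\ell_1$ for every $\varphi\in C_c(\mathbb R^d)$. Consider a sequence of models with
$$L\to\infty,\qquad N\to N_*\in[1,\infty],\qquad m\to m_*,\qquad\rho_0\rightharpoonup f.\tag{H}$$
Let $u$ be the bounded mild solution on $[0,T]$ of $\partial_tu=\frac{m_*}2\Delta u+F^{N_*}(u)$ with $u_0=f$.

**Theorem 2 (hydrodynamic limit).** Under (H), for every $\varphi\in C_c(\mathbb R^d)$,
$$E\sup_{t\le T}\Big\|L^{-d}\sum_x\varphi(x)X_t(x)-\int\varphi\,u_t\Big\|^2\to0.$$
If $N_*=\infty$, then also $E\|X_t(x_L)-u_t(x)\|^2\to0$ whenever $0<t\le T$ and $\Lambda\ni x_L\to x$. If $f\in C_b^4(\mathbb R^d;\ell_1)$, then
$$\sup_{t\le T,\,x\in\Lambda}\|\rho_t(x)-u_t(x)\|\le C_f\Big(L^{-2}+\big|\tfrac1N-\tfrac1{N_*}\big|+|m-m_*|+\sup_\Lambda\|\rho_0-f\|\Big).\tag{6}$$

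This contains the convergence theorem of [1]. Indeed, the rounded cell averages used there satisfy $\rho_0\rightharpoonup f$ for every bounded measurable $f\ge0$, by dominated convergence in $k$. Their linear interpolation only replaces $\varphi$ by a local average, which converges uniformly to $\varphi$.

Let $\mathsf P_t$ be the semigroup of $\frac{m_*}2\Delta$, and put $\mathsf A_s(x)=DF^{N_*}(u_s(x))^*$. For $\phi\in\mathcal T$, let $(\phi^t_s)_{s\le t}$ solve
$$\phi^t_s=\mathsf P_{t-s}\phi+\int_s^t\mathsf P_{r-s}(\mathsf A_r\phi^t_r)\,dr.\tag{7}$$
Define $Y_t(\phi)=\sqrt{NL^d}\,\langle X_t-EX_t,\phi\rangle_L$.

**Theorem 3 (central limit theorem).** Assume (H) and $g\rightharpoonup g_*$. In every dimension, and for any $\phi_1,\dots,\phi_n\in\mathcal T$, the process $(Y(\phi_i))_{i\le n}$ converges in law in $D([0,T];\mathbb R^n)$ to $(\mathsf Y(\phi_i))_{i\le n}$. Here $\mathsf Y$ is continuous, centred and Gaussian, with
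$$E\,\mathsf Y_t(\phi)\mathsf Y_{t'}(\psi)=\int\langle g_*,\phi^t_0\psi^{t'}_0\rangle\,dx+\int_0^{t\wedge t'}\!\!\int\Big[m_*\langle u_s,\nabla\phi^t_s\cdot\nabla\psi^{t'}_s\rangle+\langle G^{N_*}(u_s),\phi^t_s\psi^{t'}_s\rangle\Big]dx\,ds.\tag{8}$$

By (3), one may centre at $\rho_t$ instead of $EX_t$ if $d\le3$ or $N/L^{d-4}\to\infty$. In the regime of [1], centring at $u$ produces an extra term.

**Corollary 4 (critical drift).** In Theorem 3, let $d=1$, $m=m_*$, $L/N\to\vartheta\in(0,\infty)$ and $f\in C^4_b$. Suppose that $N(\rho_0-f)$ is uniformly bounded and $N(\rho_0-f)\rightharpoonup f^{(1)}$. Then, in the sense of Theorem 3,
$$\sqrt{NL}\Big(\langle X_t,\phi\rangle_L-\int\langle u_t,\phi\rangle\Big)\ \Rightarrow\ \mathsf Y_t(\phi)+\sqrt\vartheta\int\langle u^{(1)}_t,\phi\rangle,$$
where $\partial_tu^{(1)}=\frac{m_*}2\Delta u^{(1)}+DF(u)u^{(1)}+\hat F(u)$ and $u^{(1)}_0=f^{(1)}$.

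For Poisson data with $g=f$, the hypothesis holds with $f^{(1)}=0$. For the rounded data of [1] with finitely many nonzero $f_k$, it holds along subsequences.

**Proposition 5 (sharpness).** Let $d\ge2$, $\mu=0$, $s_0=1$, $q_+=1$ and $q_-(U)=U$. Start with Poisson$(2N)$ particles of type $0$ at each site. For every sufficiently small $t>0$,
$$\liminf_{L\to\infty}\ \inf_{N,x}\ \varepsilon^{-1}\big(E\bar X_t(x)-\bar\rho_t(x)\big)>0.$$

Theorem 3 and Proposition 5 show that the rate $(NL^d)^{-1/2}+\varepsilon$ for $\langle X-\rho,\phi\rangle_L$ is optimal in every dimension. (For $d=1$ the first term dominates.) They also show that the condition for centring at $\rho$ cannot be weakened.

**Method.** We use the factorial moments and $v$-functions of [4, 5, 6], and a Boltzmann–Gibbs principle in the sense of Brox and Rost [11]. Improving a rough bound on a correlation hierarchy to a sharp one is familiar from mean-field theory; compare [12]. The main new estimate is Proposition 11. It bounds the covariance of two groups of particles, summed over types and over their relative position, uniformly in $N$ and $L$.

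## 2. A priori bounds

Let $P_t$ be the semigroup of independent walkers on $\Lambda^n$, for any $n$. We write $\frac m2\Delta_L$ for its generator. We use the standard facts that $p_t$ is non-increasing, that it is the largest atom of a walker's law at time $t$, and that $p_t\asymp(1+L^2t)^{-d/2}$. Put
$$\varepsilon_t=\varepsilon+p_t/N,\qquad J=1+\deg q_-\ge2,\qquad\kappa=\sup_{U\ge0}(2q_+(U)-q_-(U))^+.$$
Then $\varepsilon\le\min(1,C/(NL))$, $\varepsilon_t\le2/N$ and $\int_0^T\varepsilon_t\,dt\le C\varepsilon$.

The map $F^N$ is Lipschitz on bounded subsets of $\ell_1$, uniformly in $N$. On bounded sets of $w\ge0$, we have $F^N(w)+Cw\ge0$ for a suitable $C$, and $\sum_kF^N_k(w)\le\kappa\bar w$. Picard iteration therefore gives unique nonnegative solutions $\rho$ and $u$, with norms at most $Ae^{\kappa t}$. The function $u$ is norm-continuous on $(0,T]\times\mathbb R^d$.

By truncation and (P1), Dynkin's formula extends to time-dependent local functions of polynomial growth, and to sums of these with exponentially decaying weights. The predictable bracket is the time integral of the sum, over transitions, of the rate times the squared increment. Applying (P2) to indicators shows that only the listed transitions occur.

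For $\mathbf x\in\Lambda^n$, let $U_n(t,\mathbf x)$ be $N^{-n}$ times the expected number of ordered $n$-tuples of distinct particles located at $x_1,\dots,x_n$.

**Lemma 6.** For $t\le T$, we have $U_n(t,\mathbf x)\le[C(1+n^{J+2}\varepsilon)]^n$. In particular, $E\bar X_t(x)^n\le C_n$.

*Proof.* At a site with $\ell$ particles, the birth–death drift of $(\ell)_a$ is at most
$$a(q_+-q_-)(\ell)_a+a(a-1)q_+\,(\ell)_{a-1},$$
with $q_\pm$ evaluated at $\ell/N$. If $\ell\ge2(a-1)$, then $(a-1)(\ell)_{a-1}\le(\ell)_a$. Otherwise $q_+(\ell/N)\le Ca^J$. Hence
$$\partial_tU_n\le\tfrac m2\Delta_LU_n+\kappa nU_n+\frac{Cn^J}N\sum_{i\ne j}\mathbf 1_{x_i=x_j}\sup U_{n-1}(t,\cdot).$$
Also $U_n(0,\cdot)\le A^n$, because $E(j+\mathrm{Poi}(\lambda))_a\le(j+\lambda)^a$.

Let $\alpha_n=\sup_{t\le T,\mathbf x}e^{-\kappa nt}U_n(t,\mathbf x)$. Since $P_t\mathbf 1_{x_i=x_j}\le p_t$, Duhamel's formula gives $\alpha_n\le A^n+Cn^{J+2}\varepsilon\,\alpha_{n-1}$. By induction, $\alpha_n\le(A+Cn^{J+2}\varepsilon)^n$. Ordinary moments follow by expanding powers in falling factorials. ∎

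**Lemma 7.** A ratchet process exists for every initial law in §1.1.

*Proof.* Fix $N$ and $L$, and start the Markov chain from $\eta_0\mathbf 1_{|x|\le M}$. Since $2^pq_+-q_-$ is bounded above, the total population $\ell$ satisfies $\mathcal L\ell^p\le C_p\ell^p$. So the chain does not explode and is a ratchet process. Lemma 6 bounds its moments uniformly in $M$.

Choose $1\le\omega_k\uparrow\infty$ with $\omega_{k+1}\le2\omega_k$, growing so slowly that $\Phi(\eta)=\sum_xe^{-|x|}\sum_k\omega_k\eta_k(x)$ satisfies $E\Phi(\eta_0)<\infty$. Then $\mathcal L\Phi\le C_L\Phi$. The sublevel sets of $\Phi$ are compact in the product topology, so the supermartingale inequality gives compact containment.

By Lemma 6 and Cauchy–Schwarz, a given site changes within time $\delta$ of a bounded stopping time with probability $O(\delta^{1/2})$, uniformly in $M$. Aldous' criterion gives tightness as $M\to\infty$. Limit points satisfy (P1) by Fatou's lemma and (P2) by uniform integrability. ∎

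## 3. The hierarchy

For finitely supported $h:\Lambda\times\mathbb N_0\to\mathbb R$, put
$$\Pi(h)=\prod_{x,k}\Big(1+\frac{h_k(x)}N\Big)^{\eta_k(x)},\qquad\mathcal E(h)=\Pi(h)\exp\Big(-\sum_x\langle\rho_t(x),h(x)\rangle\Big).$$
Write $\partial_{x,k}=\partial/\partial h_k(x)$. Let $W_n(\mathbf x)\in\ell_1(\mathbb N_0^n)$ have coordinates $\partial_{x_1,k_1}\cdots\partial_{x_n,k_n}\mathcal E(0)$. Thus $W_0=1$ and $W_1=X-\rho$. Evaluating at $\eta_t$, define
$$v_n(t,\mathbf x)=EW_n(\mathbf x),\qquad V_n(t,\mathbf x)=\|v_n(t,\mathbf x)\|,\qquad\nu_n(t)=\sup_{\mathbf x}V_n(t,\mathbf x).$$
The function $V_n$ is symmetric in $\mathbf x$. The derivatives of $\Pi$ at $0$ count tuples of distinct particles, so Leibniz' rule and Lemma 6 give
$$\nu_n(t)\le[C(1+n^{J+2}\varepsilon)]^n.\tag{9}$$

For $B\subset\{1,\dots,n\}$, let $\mathbf 1_B(\mathbf x)$ indicate that all $x_i$, $i\in B$, have a common value $x_B$. In that case, let $\mathbf x^{B,r}$ be obtained by replacing these entries with $r$ copies of $x_B$.

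**Lemma 8.** There are linear maps $K_{j,r}(w):\ell_1(\mathbb N_0^r)\to\ell_1(\mathbb N_0^j)$, bounded uniformly in $N$ for bounded $w$, such that
$$(\partial_t+\mathcal L)W_n=\tfrac m2\Delta_LW_n+\sum_{1\le|B|\le J}\ \sum_{r=0}^JN^{1-|B|}\,\mathbf 1_B\,K_{|B|,r}(\rho_t(x_B))\,W_{n-|B|+r}(\mathbf x^{B,r}).\tag{10}$$
Here $K_{|B|,r}$ acts on the types of the $r$ copies and returns the types indexed by $B$. Moreover, $K_{1,0}=0$ and $K_{1,r}=D^rF^N/r!$ for $r\ge1$.

*Proof.* Migration acts on $\Pi$ as $\sum_{x,k}\frac m2\Delta_Lh_k(x)\,\partial_{x,k}$.

Consider a particle of type $k$ at $x$, and let $\Pi'$ be $\Pi$ without its factor. Its births and its death contribute
$$N^{-1}\big[q_+\,(S^*h)_k(1+h_k/N)-q_-\,h_k\big]\Pi',\qquad h=h(x).$$
Now $q_\pm=\sum_ra_r^\pm N^{-r}(\bar\eta(x)-1)_r$, and $(\bar\eta(x)-1)_r$ counts ordered $r$-tuples of distinct other particles at $x$. Each derivative of $\Pi$ selects a particle, removes its factor and multiplies by $1/N$. Therefore births and deaths act on $\Pi$ as $\sum_xH(h(x),\partial_{x,\cdot})$, with derivatives acting only on $\Pi$, where
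$$H(h,w)=q_+^N\big(\langle w,1+\tfrac hN\rangle\big)\big\langle w,(1+\tfrac hN)S^*h\big\rangle-q_-^N\big(\langle w,1+\tfrac hN\rangle\big)\langle w,h\rangle.$$

Passing from $\Pi$ to $\mathcal E$ replaces $\partial$ with $\rho+\partial$. By (2),
$$(\partial_t+\mathcal L)\mathcal E=\sum_{x,k}\tfrac m2\Delta_Lh_k(x)\,\partial_{x,k}\mathcal E+\sum_x\big[H(h(x),\rho_t(x)+\partial_{x,\cdot})-\langle F^N(\rho_t(x)),h(x)\rangle\big]\mathcal E.$$
Define the symmetric maps $K_{j,r}$ by
$$H(h,\rho+w)-\langle F^N(\rho),h\rangle=\sum_{j=1}^J\sum_{r=0}^J\frac{N^{1-j}}{j!}\big\langle K_{j,r}(\rho)w^{\otimes r},h^{\otimes j}\big\rangle.$$
The part of $H(h,w)$ linear in $h$ is $\langle F^N(w),h\rangle$, which identifies $K_{1,r}$. Each $K_{j,r}$ is a finite combination, with bounded coefficients, of compositions of five operations: tensoring with $\rho$, summing out an index, duplicating an index, applying $S$ to an index, and permuting indices. All are bounded on $\ell_1$. Differentiating $n$ times at $h=0$ gives (10). ∎

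Since $\mathcal LX=\frac m2\Delta_LX+F(X)$, the case $n=1$ gives
$$F(X(x))=F^N(\rho(x))+\sum_{r=1}^JK_{1,r}(\rho(x))\,W_r(x,\dots,x).\tag{11}$$
This identity is algebraic, so its analogue for $G$ follows by changing the sign of $q_-$.

Write $n'=n-|B|+r$. Taking expectations in (10) gives, for $s\le t$,
$$V_n(t)\le P_{t-s}V_n(s)+C\sum_{B,r}N^{1-|B|}\int_s^tP_{t-\tau}\big[\mathbf 1_BV_{n'}(\tau,\mathbf x^{B,r})\big]\,d\tau.\tag{12}$$
There are at most $Cn$ terms with $|B|=1$, and they have $n\le n'\le n+J$. There are at most $Cn^J$ other terms. They have $|n'-n|\le J$ and satisfy
$$N^{1-|B|}P_\tau\mathbf 1_B\le p_\tau/N\qquad(|B|\ge2).\tag{13}$$

**Initial values.** At time $0$,
$$E\mathcal E(h)=\exp\sum_{x,k}\zeta_k(x)\big[\log(1+h_k(x)/N)-h_k(x)/N\big].$$
So $v_n(0)$ is a sum over partitions $\pi$ of $\{1,\dots,n\}$ without singletons. A block $B$ forces its entries to have a common site and type $(x,k)$, and contributes $(-1)^{|B|-1}(|B|-1)!\,N^{-|B|}\zeta_k(x)$. The term of $\pi$ therefore has norm at most
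$$A^nN^{-\lceil n/2\rceil}\prod_{B\in\pi}(|B|-1)!\,\mathbf 1_B(\mathbf x).\tag{14}$$
Note that $\sum_\pi\prod_B(|B|-1)!\le n!$.

**Product formula.** Differentiate the identity
$$\mathcal E(h)\mathcal E(h')=\mathcal E(h+h'+hh'/N)\exp\Big(N^{-1}\sum_x\langle\rho(x),h(x)h'(x)\rangle\Big).$$
This expresses $W_n(\mathbf x)\otimes W_n(\mathbf y)$ as a sum over partial matchings $\sigma$ between the entries of $\mathbf x$ and those of $\mathbf y$, and over subsets $\sigma'\subset\sigma$, as follows.

- Each pair in $\sigma$ contributes $1/N$ and must have a common site and type $(x,k)$.
- Each pair in $\sigma'$ is deleted and contributes $\rho_k(x)$. Each pair in $\sigma\setminus\sigma'$ is merged into one entry.
- The remaining entries are the arguments of a factor $W_{2n-|\sigma|-|\sigma'|}$.

## 4. Correlation estimates

Put $t_0=\varepsilon^{1/2}$. We first show that correlations of high order are very small after time $t_0$.

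**Lemma 9.** For $t_0\le t\le T$ and every $n$, we have $\nu_n(t)\le C_n\varepsilon^{n/(8J)-1/4}$.

*Proof.* By (9), we may assume that $\varepsilon$ is small. Put $\lambda=\log(1/\varepsilon)$, $n_*=\lceil\lambda^2\rceil$ and $\theta=\varepsilon^{1/(8J)}$. By (9), there is a constant $A_1\ge1$ such that
$$\nu_n(t)\le A_1^n\qquad(n\le2n_*,\ t\le T).\tag{15}$$

*Step 1: the initial layer.* Let $P^{[l]}_t$ act only on the first $l$ coordinates, and put
$$\nu_{n,l}=\sup_{s\le t_0}\ \sup_{\mathbf x}\ P^{[l]}_{t_0-s}V_n(s)(\mathbf x).$$
We claim that
$$\nu_{n,jJ}\le\lambda^{4n}\varepsilon^{j/4}\qquad\text{if }jJ\le n\text{ and }n+jJ\le2n_*.\tag{16}$$
For $j=0$ this follows from (15). For $j\ge1$, put $l=jJ$ and apply $P^{[l]}_{t_0-s}$ to (12) on the interval $[0,s]$.

In the initial term, the first $l$ walkers have run for time $t_0$. Condition on the other walkers and reveal these $l$ in order. Call a walker *old* if it lands on a site that is already occupied. This has conditional probability at most $np_{t_0}$. By (14), $V_n(0)$ vanishes if some walker is alone. If none is alone, each of the $l$ walkers that is not old is followed by an old one at its site, so at least $l/2$ are old. Since $p_{t_0}/N\le\varepsilon/t_0=\varepsilon^{1/2}$, the initial term is at most
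$$n!\,A^nN^{-n/2}\,2^l(np_{t_0})^{l/2}\le(2An^{3/2})^n\varepsilon^{l/4}\le\lambda^{4n}\varepsilon^{l/4}.$$

In an integral term at time $\tau$, at least $l-J$ of the first $l$ coordinates lie outside $B$. They are smoothed for total time $t_0-\tau$. Integrating over them first bounds the integrand by $\nu_{n',l-J}$. The induction hypothesis applies, because $l-J\le n'$ and $n'+l-J\le n+l$. Hence
$$\nu_{n,jJ}\le\lambda^{4n}\varepsilon^{j/4}\Big[\varepsilon^{j(J-1)/4}+C\varepsilon^{1/4}(2n_*)^J\lambda^{4J}\Big].$$
The bracket is at most $1$ for small $\varepsilon$, which proves (16). Taking $j=\lfloor n/J\rfloor$ gives
$$\nu_n(t_0)\le\varepsilon^{-1/4}\theta^n\qquad(n\le n_*).\tag{17}$$

*Step 2: propagation.* For a large constant $\beta$, define
$$\Omega_n(t)=\varepsilon^{-1/4}(\theta e^{\beta t})^n+(eA_1)^n\exp(-n_*e^{-\beta t}).$$
This function increases in $t$. For small $\varepsilon$ it satisfies
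$$\Omega_{n'}\le(eA_1)^J\Omega_n\quad(n\le n'\le n+J),\qquad\Omega_{n'}\le\theta^{-J}\Omega_n\quad(|n'-n|\le J).$$
Let $\Theta<\infty$ be the supremum of $\nu_n(t)/\Omega_n(t)$ over $0\le n\le2n_*$ and $t_0\le t\le T$.

If $n=0$ or $n\ge n_*e^{-\beta t}$, this ratio is at most $1$, by (15). Otherwise $\partial_s\Omega_n(s)\ge\beta n\Omega_n(s)$ for all $s\le t$, so $\int_{t_0}^tn\Omega_n\le\Omega_n(t)/\beta$. Then (12), (13) and (17) give
$$\frac{\nu_n(t)}{\Omega_n(t)}\le1+\Theta\Big[\frac{C(eA_1)^J}\beta+Cn_*^J\varepsilon\theta^{-J}\Big].$$
Choose $\beta$ large and then $\varepsilon$ small, so that the bracket is at most $1/2$. Then $\Theta\le2$. For fixed $n$, the second term of $\Omega_n$ is smaller than every power of $\varepsilon$. ∎

This bound lets us truncate the hierarchy at a fixed order.

**Lemma 10.** Let $a(t)=1$ or $a(t)=\varepsilon_t$. Suppose that nonnegative functions $z_n$, $n\ge n_0$, satisfy, for some constants $c,D>0$:

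1. $z_n(t)\le C_na(t)+C_n\int_0^t\max_{n_0\le n'\le n+J}z_{n'}(s)\,ds$;
2. $z_n\le C_n\varepsilon^{-D}$ on $[0,T]$, and $z_n\le C_n\varepsilon^{cn-D}$ on $[t_0,T]$.

Then $z_n\le C_n'a$ on $[0,T]$, with $C_n'$ independent of $N$ and $L$.

*Proof.* We have $a\ge\varepsilon$ and $\int_0^Ta\le C\inf a$. For $t\le t_0$, iterating the first assumption $j$ times gives $z_n(t)\le C_{n,j}(a(t)+t_0^j\varepsilon^{-D})$. Taking $j\ge2D+2$ proves the claim on $[0,t_0]$ for every $n$.

Now choose $M\ge n$ with $cM\ge D+1$. For $M<n'\le M+J$, we then have $z_{n'}\le C_Ma$ on all of $[0,T]$. So $z=\max_{n_0\le n'\le M}z_{n'}$ satisfies $z(t)\le C_Ma(t)+C_M\int_0^tz$. Gronwall's lemma finishes the proof. ∎

For $\mathbf x\in\Lambda^{n_1}$ and $\mathbf y\in\Lambda^{n_2}$, put
$$c_{n_1,n_2}(\mathbf x,\mathbf y)=v_{n_1+n_2}(\mathbf x,\mathbf y)-v_{n_1}(\mathbf x)\otimes v_{n_2}(\mathbf y).$$
This vanishes if $n_1=0$ or $n_2=0$. Let $Q=\Lambda\cap[0,1)^d$, and define
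$$\gamma_n(t)=N\max_{n_1+n_2=n}\ \sup_{\mathbf x,\mathbf y}\ \sum_{a\in Q}\|c_{n_1,n_2}(t;\mathbf x,\mathbf y+a)\|,$$
where $a$ is added to every entry of $\mathbf y$.

**Proposition 11.** For $t\le T$,
$$\nu_1(t)\le C\varepsilon,\qquad\nu_n(t)\le C_n\varepsilon_t\ \ (n\ge1),\qquad\gamma_2(t)\le C,\qquad\gamma_n(t)\le C_n\varepsilon_t\ \ (n\ge3).$$

*Proof.* By (14), $P_tV_n(0)\le C_np_t/N$ for $n\ge1$. A term of (12) with $n'=0$ has $|B|\ge2$, so it contributes at most $C\varepsilon$, by (13). Thus Lemma 10 applies to $(\nu_n)_{n\ge1}$ with $a=\varepsilon_t$, its second assumption being (9) and Lemma 9. This gives $\nu_n\le C_n\varepsilon_t$. Since $v_1(0)=0$, (12) then gives $\nu_1\le C\varepsilon$.

We turn to $\gamma_n$. Since $N|Q|\le C\varepsilon^{-d}$, the second assumption of Lemma 10 again follows from (9) and Lemma 9.

Subtract the equation for $v_{n_1}\otimes v_{n_2}$ from the equation for $v_n$. Call $B$ *mixed* if it meets both groups of indices. A mixed term is unchanged and contains $v_{n'}$. In an unmixed term, $v_{n'}$ is replaced by the corresponding $c$, with the $r$ new entries assigned to the group containing $B$. Apply Duhamel's formula, sum over $a\in Q$, and multiply by $N$. By translation invariance, we may use the same walk increments for every $a$. There are three contributions.

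*Unmixed terms.* Here $\mathbf 1_B$ does not depend on $a$. The integrand at time $s$ is at most $C\gamma_{n'}(s)$. If $|B|\ge2$, it is at most $CN^{-1}p_{t-s}\gamma_{n'}(s)$. Terms with $n'<2$ vanish.

*Mixed terms.* Given the increments, at most one $a$ makes $\mathbf 1_B$ nonzero. So the integrand is at most $CN^{2-|B|}\nu_{n'}(s)$. If $n'\ge1$, its integral is at most $C_n\varepsilon$. If $n'=0$ and $n=2$, its integral is at most $C$. If $n'=0$ and $n\ge3$, then $|B|=n$, and two walkers of the same group must coincide. The integrand is then at most $Cp_{t-s}/N$, and its integral is at most $C\varepsilon$.

*Initial term.* Partitions without a mixed block cancel. In any other partition, fix two indices from different groups that lie in one block. Their increments determine $a$. By (14), the contribution for $n=2$ is at most $C$. For $n\ge3$, take any third index. Its block is not a singleton, so its increment is prescribed by all the other increments. The contribution is therefore at most $C_nN^{1-\lceil n/2\rceil}p_t\le C_np_t/N$.

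These bounds let us apply Lemma 10 with $n_0=2$ and $a=1$. Hence $\gamma_2\le C$.

If $n\ge3$, an unmixed term with $n'=2$ must have $|B|\ge2$. It therefore contributes at most $C\varepsilon$. So Lemma 10 also applies with $n_0=3$ and $a=\varepsilon_t$. ∎

## 5. Local fields and proof of Theorem 1

For $\psi:\Lambda\to\ell_\infty(\mathbb N_0^n)$, put $[\psi]=\sup_xe^{|x|}\|\psi(x)\|_\infty$. Let $\chi$ be a finitely supported function on $\mathbb B_n=\{\mathbf b\in(\mathbb Z^d)^n:b_1=0\}$. Evaluating at time $t$, define
$$Z_t(\psi,\chi)=L^{-d}\sum_{x\in\Lambda}\sum_{\mathbf b}\chi(\mathbf b)\langle W_n(x+\mathbf b/L),\psi(x)\rangle,\qquad\hat Z_t=\sqrt{NL^d}\,(Z_t-EZ_t).$$
For $n=1$, we have $\hat Z_t(\psi,\delta_0)=Y_t(\psi)$.

**Lemma 12.** For $n\ge1$, we have $E\hat Z_t(\psi,\chi)^2\le C_n[\psi]^2\|\chi\|_1^2$. For $n\ge2$,
$$E\hat Z_t(\psi,\chi)^2\le C_n[\psi]^2\big(\|\chi\|_2^2+\varepsilon_t\|\chi\|_1^2\big).$$

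*Proof.* Expand $E\hat Z_t^2$ as $NL^{-d}$ times a sum of covariances over $x,y,\mathbf b,\mathbf b'$, and use the product formula. Note that $L^{-d}\sum_xe^{-|x|}\le C$.

The empty matching gives $c_{n,n}$. Splitting the sum over $y$ into translates of $Q$ bounds its contribution by $C[\psi]^2\|\chi\|_1^2\gamma_{2n}(t)$.

A nonempty matching determines $y$ from $x,\mathbf b,\mathbf b'$, and carries a factor at most $1/N$. If a factor $W_j$ with $j\ge1$ remains, the contribution is at most $C_n[\psi]^2\|\chi\|_1^2\nu_j(t)$.

In the remaining case, $\sigma=\sigma'$ is a perfect matching. Then $\mathbf b'$ is the image of $\mathbf b$ under a bijection of $\mathbb B_n$ that depends only on $\sigma$. By Cauchy–Schwarz, the contribution is at most $C_n[\psi]^2\|\chi\|_2^2$.

Proposition 11 now gives both bounds. ∎

Call a continuous $\psi:[0,t]\times\mathbb R^d\to\ell_\infty$ *admissible* if $\psi$, $\partial_s\psi$ and the spatial derivatives of $\psi$ up to order three are continuous for $0<s<t$ and are $O(e^{-2|x|})$ uniformly in $s$. For such $\psi$, Dynkin's formula and (11) give
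$$\begin{aligned}Y_t(\psi_t)={}&Y_0(\psi_0)+M_t(\psi)+\int_0^tY_s\big(\partial_s\psi_s+\tfrac m2\Delta_L\psi_s+DF^N(\rho_s)^*\psi_s\big)\,ds\\&+\sum_{r=2}^J\int_0^t\hat Z_s\big(K_{1,r}(\rho_s)^*\psi_s,\delta_0\big)\,ds.\end{aligned}\tag{18}$$
Put $\nabla_e\psi=L(\psi(\cdot+e/L)-\psi)$. The martingale $M(\psi)$ has jumps of size at most $C_\psi(NL^d)^{-1/2}$, and its bracket is
$$\langle M(\psi)\rangle_t=\int_0^t\Big[\frac m2\sum_e\langle X_s,(\nabla_e\psi_s)^2\rangle_L+\langle G(X_s),\psi_s^2\rangle_L\Big]ds.\tag{19}$$

**Proof of Theorem 1.** Estimate (3) is the bound on $\nu_1$.

For (4), take $\psi_s=\phi$ in (18). By Lemma 12, the initial term and all integrands are bounded in $L^2$ by $C_\phi$. By Lemma 6, $E\langle M(\phi)\rangle_T\le C_\phi$. Doob's inequality gives (4).

Finally, the product formula gives
$$E\langle W_1(x),a\rangle^2=\langle v_2(x,x),a\otimes a\rangle+N^{-1}\langle EX_t(x),a^2\rangle.$$
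Since $\nu_2\le C\varepsilon_t\le C/N$, this proves (5). ∎

## 6. Proof of Theorem 2

**Lemma 13.** Let $\Phi(t,x,w)$ be continuous and $\ell_1$-valued. Suppose that, for $w$ in bounded sets, it is bounded and Lipschitz in $w$, uniformly in $(t,x)$. Let $L\to\infty$ and $m\to m_*$. Suppose that $w^L$ is uniformly bounded, that $w^L_0\rightharpoonup w_0$, and that
$$\partial_tw^L=\tfrac m2\Delta_Lw^L+\Phi(t,x,w^L)+o(1)$$
uniformly. Let $w$ be a bounded mild solution of the limiting equation, started from $w_0$. Then $w_t^L\to w_t$ locally uniformly in space for each $t>0$. Moreover, $\langle w^L_t,\phi\rangle_L\to\int\langle w_t,\phi\rangle$ uniformly in $t\le T$, for each $\phi\in\mathcal T$.

*Proof.* Extend lattice functions to be constant on the cells $x+[0,1/L)^d$. Let $t>0$ and $x_L\to x$. By the local central limit theorem and Scheffé's lemma, the extended transition density $L^dP_t(x_L,\cdot)$ converges in $L^1(\mathbb R^d)$ to the heat kernel. Hence $P_tw_0^L(x_L)\to\mathsf P_tw_0(x)$.

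Put $\delta_t(x)=\limsup\|w_t^L(x)-w_t(x)\|$. Duhamel's formula and Fatou's lemma give $\delta_t\le C\int_0^t\mathsf P_{t-s}\delta_s\,ds$ for $t>0$. Since $\delta$ is bounded, iteration gives $\delta_t=0$. Using Duhamel's formula again, now at points $x_L\to x$, gives local uniform convergence.

The last claim follows because $t\mapsto\langle w_t^L,\phi\rangle_L$ is uniformly Lipschitz, by summation by parts. ∎

**Proof of Theorem 2.** Apply Lemma 13 to $\rho$, with $\Phi=F^{N_*}$. Together with (3) and (4), it gives
$$E\sup_{t\le T}\Big|\langle X_t,\phi\rangle_L-\int\langle u_t,\phi\rangle\Big|^2\to0\qquad(\phi\in\mathcal T).$$
For nonnegative $a,b\in\ell_1$,
$$\|a-b\|\le\sum_{k\le K}|a_k-b_k|+\Big|\sum_{k>K}(a_k-b_k)\Big|+2\sum_{k>K}b_k.\tag{20}$$
Let $\varphi\ge0$ be smooth with compact support. Use (20) with the test functions $\varphi\mathbf 1_{\{k\}}$ and $\varphi\mathbf 1_{\{K+1,K+2,\dots\}}$. By Dini's theorem, $\sum_{k>K}\int\varphi u_{t,k}\to0$ uniformly in $t\le T$. This proves the first claim for such $\varphi$. The general case follows by uniform approximation and positivity.

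The second claim follows in the same way from (5), (20) and Lemma 13.

If $f\in C_b^4$, Picard iteration in $C_b^4$ and Gronwall's lemma, applied to successive derivatives, show that $u$ has four bounded spatial derivatives on $[0,T]$. By Taylor's formula, $u|_\Lambda$ solves (2) up to an error $C_f(L^{-2}+|m-m_*|+|N^{-1}-N_*^{-1}|)$. Gronwall's lemma gives (6). ∎

## 7. Proof of Theorem 3

We first remove the last line of (18). When $N$ stays bounded its integrand need not be small, so we must use the time average.

**Lemma 14 (Boltzmann–Gibbs principle).** Let $L\to\infty$ and fix $n\ge2$. Let $\psi_s:\Lambda\to\ell_\infty(\mathbb N_0^n)$ be continuously differentiable in $s\in(0,t)$, possibly depending on the model. Suppose that $[\psi_s]$ and
$$\omega_s:=L^{-2}[\partial_s\psi_s]+\max_e\,[\psi_s(\cdot+e/L)-\psi_s]$$
are uniformly bounded, and that $\int_0^t\omega_s\,ds\to0$. Then $\int_0^t\hat Z_s(\psi_s,\delta_0)\,ds\to0$ in $L^2$.

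*Proof.* Consider $n$ independent walkers on $\mathbb Z^d$, each jumping to each neighbour at rate $1$. Let $\mathcal D$ be the generator of their positions relative to the first walker. It is bounded and self-adjoint on $\ell_2(\mathbb B_n)$. A function in its kernel has zero Dirichlet form, so it is constant, hence zero. Thus $\mathcal D$ has dense range. Given $\delta>0$, we can therefore choose a finitely supported $\chi$ with $\|\delta_0-\mathcal D\chi\|_2\le\delta$. By Lemma 12,
$$\Big\|\int_0^t\hat Z_s(\psi_s,\delta_0-\mathcal D\chi)\,ds\Big\|_{L^2}\le C\delta+C_\chi\varepsilon^{1/2}.\tag{21}$$

Apply Dynkin's formula to $\hat Z_s(\psi_s,\chi)$, using (10) and summation by parts. With $\chi_e(\mathbf b)=\chi(0,b_2-e,\dots,b_n-e)$, we get
$$\begin{aligned}\hat Z_t(\psi_t,\chi)-\hat Z_0(\psi_0,\chi)={}&\frac{mL^2}2\int_0^t\Big[\hat Z_s(\psi_s,\mathcal D\chi)+\sum_e\hat Z_s\big(\psi_s(\cdot+e/L)-\psi_s,\chi_e\big)\Big]ds\\&+\int_0^t\big[\hat Z_s(\partial_s\psi_s,\chi)+R_s\big]\,ds+\mathcal M_t.\end{aligned}\tag{22}$$
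Here $\mathcal M$ is a martingale, and $R_s$ collects the terms of (10) indexed by $(B,r)$. Those of order zero disappear on centring. The others form a finite sum of fields $\hat Z_s(\psi',\delta_{\mathbf b})$ with $[\psi']\le C_\chi$. By Lemma 12, $R_s$ and the left side of (22) are bounded in $L^2$ by $C_\chi$.

A transition from site $x$ changes $Z_s(\psi_s,\chi)$ by at most $C_\chi(NL^d)^{-1}e^{-|x|}\Xi_x$. The total rate of such transitions is at most $CNL^2\Xi_x$. Here $\Xi_x$ is a fixed polynomial in the variables $\bar X_s(y)$ with $|y-x|\le C_\chi/L$. By Lemma 6,
$$E\mathcal M_t^2\le C_\chi\,NL^d\,(NL^d)^{-2}\,NL^2\sum_xe^{-2|x|}\le C_\chi L^2.$$

Dividing (22) by $mL^2/2$ and using Lemma 12 gives
$$\Big\|\int_0^t\hat Z_s(\psi_s,\mathcal D\chi)\,ds\Big\|_{L^2}\le C_\chi\Big(L^{-1}+\int_0^t\omega_s\,ds\Big).$$
Combine this with (21). Let $L\to\infty$, and then let $\delta\to0$. ∎

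**Proof of Theorem 3.** In Steps 1 and 2, $\psi$ is any admissible function.

*Step 1: nonlinear terms.* By Lemma 13 and the continuity of $u_s$, we have $\rho_s(\cdot+e/L)-\rho_s\to0$ locally uniformly for every $s>0$. By (2), the same holds for $L^{-2}\partial_s\rho_s$. Both quantities are uniformly bounded. Since $\psi=O(e^{-2|x|})$, dominated convergence shows that $K_{1,r}(\rho_s)^*\psi_s$ satisfies the assumptions of Lemma 14. So the last line of (18) tends to zero in $L^2$.

*Step 2: noise.* In (19), replace $X_s$ with $\rho_s$ and $G(X_s)$ with $G^N(\rho_s)$. By (11) for $G$, Proposition 11 and Lemma 12, the error is $O(\varepsilon+(NL^d)^{-1/2})$ in $L^2$. Lemma 13 then gives
$$\langle M(\psi)\rangle_t\to\int_0^t\!\!\int\big[m_*\langle u_s,|\nabla\psi_s|^2\rangle+\langle G^{N_*}(u_s),\psi_s^2\rangle\big]\,dx\,ds$$
in probability. Mixed brackets converge by polarisation.

We use the martingale central limit theorem [13, Theorem 7.1.4]. It states that martingales started at zero, with uniformly vanishing jumps and with continuous brackets converging in probability to deterministic continuous limits, converge jointly to the continuous Gaussian martingales with those brackets.

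The variable $Y_0(\psi_0)$ is a centred linear functional of independent Poisson variables. Its variance tends to $\int\langle g_*,\psi_0^2\rangle$, and its cumulant of order $j\ge3$ is $O((NL^d)^{1-j/2})$. It is therefore asymptotically Gaussian. The martingale limit is unchanged by conditioning on time-zero events whose probabilities are bounded below. Hence the initial terms and the martingales converge jointly, with independent limits.

*Step 3: finite-dimensional distributions.* Picard iteration for (7) converges in the norm $\sup_xe^{2|x|}\|\cdot\|_\infty$. In this norm, $\nabla\mathsf P_r$ has operator norm at most $Cr^{-1/2}$. Hence $\phi^t_s$ and $\nabla\phi^t_s$ are continuous in $x$ and are $O(e^{-2|x|})$, uniformly in $s$.

For $\delta>0$, the function $\psi_s=\mathsf P_\delta\phi^t_s$ is admissible and satisfies
$$\partial_s\psi_s+\tfrac{m_*}2\Delta\psi_s=-\mathsf P_\delta(\mathsf A_s\phi_s^t).$$
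By (18), Step 1, and Lemmas 12 and 13,
$$\limsup\big\|Y_t(\phi)-Y_0(\psi_0)-M_t(\psi)\big\|_{L^2}\le C[\phi-\mathsf P_\delta\phi]+C\int_0^t\big[\mathsf A_s\mathsf P_\delta\phi^t_s-\mathsf P_\delta(\mathsf A_s\phi_s^t)\big]\,ds,$$
where the norms $[\cdot]$ are now taken over $\mathbb R^d$. The right side tends to zero as $\delta\to0$, because $\phi_s^t$ and $\mathsf A_s\phi_s^t$ are continuous and $O(e^{-2|x|})$ for $s>0$.

Apply this to finitely many pairs $(t_i,\phi_i)$, stopping the $i$-th martingale at $t_i$. By Step 2, the approximating vector converges to a centred Gaussian vector. As $\delta\to0$, its covariance tends to (8). This proves convergence of the finite-dimensional distributions.

*Step 4: tightness.* Take $\psi_s=\phi$ in (18). The initial term is bounded in $L^2$, and the martingale converges to a continuous process. By Lemma 12, the integral terms are bounded in $L^2$ as $H^1([0,T])$-valued random variables, so they are tight in $C([0,T])$. Thus each $Y(\phi_i)$ is tight with continuous limit points. This gives joint tightness. ∎

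## 8. The critical drift and sharpness

**Proof of Corollary 4.** By (6), $w^L=N(\rho-u)$ is uniformly bounded on $[0,T]\times\Lambda$. By (1) and Taylor's formula,
$$\partial_tw^L=\tfrac m2\Delta_Lw^L+DF(u)w^L+\hat F(u)+O(N^{-1}+NL^{-2}).$$
Lemma 13 gives, uniformly in $t\le T$,
$$\sqrt{NL}\,\langle\rho_t-u_t,\phi\rangle_L=\sqrt{L/N}\,\langle w_t^L,\phi\rangle_L\to\sqrt\vartheta\int\langle u^{(1)}_t,\phi\rangle.$$
The Riemann sum $\langle u_t,\phi\rangle_L$ differs from its integral by $O(L^{-2})$, since the integrand is $C^2$ with compact support. By (3), $\sqrt{NL}\,\langle EX_t-\rho_t,\phi\rangle_L=O((NL)^{-1/2})$. Theorem 3 completes the proof. ∎

**Proof of Proposition 5.** Only type $0$ is present, so all quantities are scalar. In Lemma 8,
$$H(h,w)=h\,(w-w^2-w/N)+N^{-1}h^2(w-w^2).$$
Thus $K_{1,2}=-1$ and $K_{2,0}(\rho)=2(\rho-\rho^2)$.

The initial law is Poisson, so $v_n(0)=0$ for $n\ge1$. Then (12), (13) and Proposition 11 give $\nu_n\le C_n\varepsilon$. A second use of (12) gives $\nu_1(s)\le Cs\varepsilon$.

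For small $s$, uniformly in $N$, we have $\rho_s\ge3/2$, and so $K_{2,0}(\rho_s)\le-3/2$. Duhamel's formula for $v_2$ gives
$$-v_2(s;x,x)\ge\frac3{2N}\int_0^sp_{2\tau}\,d\tau-Cs\varepsilon.$$
For $d\ge2$ and fixed $s\in(0,1/2)$, we have $\int_{2s}^1p_\tau\,d\tau=O(L^{-d})=o\big(\int_0^1p_\tau\,d\tau\big)$. So the first term on the right is $(\frac34+o(1))\varepsilon$, uniformly in $N$.

Finally,
$$v_1(t,\cdot)=\int_0^tP_{t-s}\big[x\mapsto(F^N)'(\rho_s)v_1(s,x)-v_2(s;x,x)\big]\,ds.$$
By Fatou's lemma,
$$\liminf_{L\to\infty}\ \inf_{N,x}\ \varepsilon^{-1}v_1(t,x)\ge\tfrac34t-Ct^2.$$
This is positive for small $t>0$. ∎
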